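\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}

\title{Baryogenesis from Running Couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The Standard Model with a Majorana operator and a four-lepton operator is shown to generate a baryon asymmetry from an exactly thermal initial state. No decaying particle, phase transition or rolling field is needed. Thermal masses do not scale with the temperature, and this keeps the leptons slightly out of chemical equilibrium. The asymmetry is obtained in closed form, with washout and the measured neutrino masses included. It reaches the observed value for an initial temperature of $3\times10^{14}$~GeV and a four-lepton scale near $10^{16}$~GeV.
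\end{abstract}

\section{Introduction}

The universe contains an excess of baryons, $n_B/s\simeq8.7\times10^{-11}$ \cite{Planck}, where $s$ is the entropy density. How little must be added to the Standard Model (SM) to account for this number? Any dynamical answer has to meet Sakharov's conditions \cite{Sakharov}:\\
(1) baryon number, or lepton number, is violated,\\
(2) C and CP are violated,\\
(3) the system is out of equilibrium.

The first two conditions can be met by higher-dimensional operators made of SM fields. The third is normally met by an additional ingredient, such as a decaying heavy neutrino \cite{FY} or a rolling scalar field \cite{CK}.

Aoki and Kawai \cite{AK} supplemented the SM with a Majorana operator $ll\phi\phi$ and a CP-violating four-lepton operator. They postulated that the decay of excited strings leaves the leptons and Higgs bosons with abundances far from equilibrium. Their asymmetry is of fourth order in the Majorana couplings, and it attains the observed size when the dimensionless coefficients are about five. The corresponding neutrino masses are far below the measured ones, and washout plays no role.

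Hamada and Kawana \cite{HK} adapted the same Lagrangian to realistic neutrino masses. In their scenario an inflaton decays into energetic leptons, and the asymmetry from scattering vanishes if the three branching ratios are equal. Hamada, Kitano and Yin \cite{HKY} dispensed with the four-lepton operator by using flavour oscillations, again of inflaton decay products. A recent proposal without real right-handed neutrinos relies on the decay of a new scalar \cite{CIY}. Other models of CP-violating scattering use additional species which freeze in or out \cite{scattering}. In all of these the third condition is supplied from outside the SM plasma.

In this paper we show that the Lagrangian of Ref.~\cite{AK} needs no such input. The SM plasma is not scale invariant, so an expanding plasma cannot remain exactly in equilibrium. The lepton doublets fall behind by a chemical potential of the order of the Hubble rate. This small lag drives CP-violating scatterings, which produce opposite asymmetries in two flavours at second order in the Majorana couplings. Washout then removes the heavier flavour and leaves a net lepton number.

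The lag is the effect responsible for bulk viscosity \cite{bulk}, and the last step is familiar from flavoured leptogenesis \cite{flavour}. The trace anomaly has appeared in baryogenesis before, through a coupling of the curvature to a current \cite{grav} or through an electroweak $\theta$ term \cite{Kobakhidze}. Neither is used here. To our knowledge, the chemical lag of the SM plasma has not previously been used as the third condition.

Section~\ref{sec:model} defines the model and derives the lag. Section~\ref{sec:Boltzmann} derives and solves the Boltzmann equations for the asymmetry. The last section discusses the accuracy and the limitations of the result.

\section{A Model}\label{sec:model}

We take the matter content of the SM and the Lagrangian
\begin{align}
{\cal L}={\cal L}_{SM}&+\Big[\frac12\sum_i\kappa_i\,(\epsilon_{ab}l_i^a\phi^b)(\epsilon_{cd}l_i^c\phi^d)+h.c.\Big]\nonumber\\
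&+\frac14\,c_{ijkl}\,(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\,(l_i^al_j^b)(l_k^cl_l^d)^\dagger .
\label{eq:model}
\end{align}
Here $l_i$ are the lepton doublets in the neutrino mass basis, $\phi$ is the Higgs doublet, and $a,\dots,d$ are $SU(2)_L$ indices. The $\kappa_i$ are real and non-negative. The coefficient $c_{ijkl}=c_{klij}^*$ is symmetric in $ij$ and in $kl$. In the notation of Ref.~\cite{AK}, $\kappa=g_{st}^2h/m_{st}$ and $c=-g_{st}^2C/m_{st}^2$, but we do not tie these couplings to the string scale. The isosinglet four-lepton terms of that paper do not interfere with the Majorana term and are omitted.

The Majorana term violates lepton number. The asymmetry will be generated above $10^{13}\GeV$, where the charged-lepton Yukawa couplings can be neglected. At $c=0$ each transformation $l_i\to-l_i$ is then a symmetry. To first order in $c$, flavour-diagonal densities can therefore depend only on $c_{ijij}$, which is real, and on $c_{jjii}$. CP violation enters through
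\begin{equation}
I_{ji}=\kappa_i\kappa_j\im c_{jjii}=-I_{ij}.
\end{equation}

The rest of this section concerns the third condition. The universe is radiation dominated, with $H=1.66\,g_*^{1/2}T^2/m_{pl}$, $g_*=106.75$ and $m_{pl}=1.22\times10^{19}\GeV$. We assume that it is in exact equilibrium, with no asymmetries, at a temperature $T_R$.

First we determine how the temperature falls. To second order in the couplings, the entropy density that follows from the SM pressure \cite{GV} is
\begin{equation}
\frac{s}{T^3}=\frac{2\pi^2}{45}g_*-\frac73g_3^2-\frac{43}{48}g^2-\frac{55}{144}g'^2-\frac5{24}y_t^2 .
\label{eq:entropy}
\end{equation}
The Higgs self-coupling and its beta function are negligible at these scales. The couplings are evaluated at a scale proportional to $T$, so they depend on the scale factor $a$. Near $10^{14}\GeV$ we have $(g_3^2,g^2,g'^2,y_t^2)\simeq(0.32,\,0.29,\,0.18,\,0.22)$, and the one-loop beta functions give
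\begin{align}
\frac{dg_3^2}{d\ln a}&=\frac{14g_3^4}{16\pi^2}=9.1\times10^{-3},\qquad
\frac{dg^2}{d\ln a}=\frac{19}{3}\frac{g^4}{16\pi^2}=3.4\times10^{-3},\nonumber\\
\frac{dg'^2}{d\ln a}&=-\frac{41}{3}\frac{g'^4}{16\pi^2}=-2.8\times10^{-3},\nonumber\\
\frac{dy_t^2}{d\ln a}&=\frac{2y_t^2}{16\pi^2}\Big(8g_3^2+\frac94g^2+\frac{17}{12}g'^2-\frac92y_t^2\Big)=6.9\times10^{-3}.
\end{align}
Entropy production is of second order in the departure from equilibrium. Hence $sa^3$ is constant, and
\begin{equation}
\sigma\equiv\frac{d\ln(aT)}{d\ln a}=-\frac13\frac{d\ln(s/T^3)}{d\ln a}=\frac{0.0246}{3\times46.8}=1.75\times10^{-4}.
\label{eq:sigma}
\end{equation}
Thus $aT$ grows, mainly because of asymptotic freedom. To stay in equilibrium the plasma must keep creating lepton pairs.

Next we consider these pairs. Gauge scatterings redistribute momenta faster than they create pairs, so we assume kinetic equilibrium, as in Refs.~\cite{Beneke,GI}. Leptons and antileptons of flavour $i$ have Fermi distributions with chemical potentials $\xi_i+\mu_i$ and $\xi_i-\mu_i$. The quantities $\xi_\phi$ and $\mu_\phi$ are defined in the same way for the Higgs doublet. The $\mu$'s measure charges, while the $\xi$'s measure a CP-even excess of pairs. With energies $p+M_i^2/2p$, expansion to first order gives
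\begin{equation}
n_i+\bar n_i=\frac{3\zeta(3)}{\pi^2}T^3-\frac{\ln2}{\pi^2}M_i^2T+\frac{T^2}{3}\xi_i,
\qquad n_i-\bar n_i=\frac{T^2}{3}\mu_i .
\label{eq:densities}
\end{equation}

The asymptotic thermal mass is
\begin{equation}
M_i^2=\frac{3g^2+g'^2}{16}T^2+\beta\kappa_i^2T^4 .
\end{equation}
We need only a lower estimate of $\beta$. For a hard lepton the Higgs field acts as a Majorana mass, whose isospin-averaged square is $\kappa_i^2(\phi^\dagger\phi)^2/2$. Gaussian fluctuations with $\langle\phi^\dagger\phi\rangle=T^2/6$ have $\langle(\phi^\dagger\phi)^2\rangle=\frac32\langle\phi^\dagger\phi\rangle^2$, and they contribute $1/48$ to $\beta$. The full two-loop value quoted in Ref.~\cite{HKY} for $p\gtrsim T$ is larger. We therefore take $\beta\geq1/48$.

Pairs are created by the gauge interactions and by the Majorana term:
\begin{equation}
\frac1{a^3}\frac{d}{dt}\big[a^3(n_i+\bar n_i)\big]=-\frac{T^2}{3}\Big[\Gamma\xi_i+\frac{\gamma_i}{2}(\xi_i-\xi_\phi)\Big],
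\qquad\gamma_i=\frac{9}{\pi^5}\kappa_i^2T^3 .
\label{eq:pairs}
\end{equation}
The rate $\gamma_i$ is derived in the next section. For the gauge rate we use
\begin{equation}
\Gamma=1.0\times10^{-3}\,T .
\end{equation}
This follows from the coefficient $B^g_\ell=1.7\times10^{-3}T^2$ of Ref.~\cite{GI}, through $\Gamma=2\pi^2B^g_\ell/(27\zeta(3)T)$. It also agrees with the estimate $2\alpha_2^2T$ implied by the kinetic equations of Ref.~\cite{HKY}.

Higgs bosons are tied to the quarks by the top Yukawa coupling, at a rate $\Gamma_\phi$ of roughly $5\Gamma$ \cite{Domcke}. Their lag changes $\xi_i-\xi_\phi$ by a relative amount of order $\Gamma/\Gamma_\phi$. We neglect it and set $\xi_\phi=0$. Inserting Eq.~(\ref{eq:densities}) into Eq.~(\ref{eq:pairs}) then gives
\begin{equation}
T\frac{d}{dt}\frac{\xi_i}{T}+\Big(\Gamma+\frac{\gamma_i}{2}\Big)\xi_i=-H\Big(\eta_0\Gamma+b\,\frac{\gamma_i}{2}\Big),
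\label{eq:lag}
\end{equation}
where
\begin{align}
\eta_0&=\frac{T}{\pi^2\Gamma}\Big[27\zeta(3)\,\sigma-\frac{3\ln2}{16}\frac{d(3g^2+g'^2)}{d\ln a}\Big]=0.575-0.096\simeq0.48,\label{eq:eta0}\\
b&=\frac{4\pi^3\ln2}{3}\,\beta\gtrsim0.6 .
\end{align}
The term $\eta_0$ comes from the running of the couplings. The term $b$ comes from the redshift of $\kappa_i^2T^2$. They have the same sign.

For the heaviest flavour the relaxation is always fast. With the masses used below, $H/(\Gamma+\gamma_3/2)<0.09$ at every temperature. For the lighter flavour it is fast wherever its lag contributes to the final asymmetry. Dropping the time derivative, we find
\begin{equation}
\xi_i=-\eta_iH,\qquad
\eta_i=\frac{\eta_0\Gamma+b\gamma_i/2}{\Gamma+\gamma_i/2}\geq\eta_0 .
\label{eq:eta}
\end{equation}
This is the departure from equilibrium that replaces the initial condition of Ref.~\cite{AK}. It contains no free parameter. Its relative size, $\xi_i/T$, is only about $10^{-4}$.

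\section{Boltzmann Equations}\label{sec:Boltzmann}

We now calculate the asymmetry that Eq.~(\ref{eq:eta}) produces. Maxwell--Boltzmann statistics is used in the collision integrals. From here on, $\hat s$ and $\hat t$ are Mandelstam variables.

The relevant two-particle states are the isotriplet $s$-wave states $l_il_i$ and $\phi^*\phi^*$, which we label $i$ and $\phi$. For each of the three isospin components the tree amplitudes are
\begin{equation}
{\cal M}_0(i\to\phi)={\cal M}_0(\phi\to i)=2\kappa_i\sqrt{\hat s},\qquad
{\cal M}_0(j\to i)=2c_{jjii}\,\hat s .
\end{equation}
The phase space of two identical particles is $1/16\pi$. Unitarity therefore adds the absorptive part $(i/32\pi)\sum_x{\cal M}_0(u\to x){\cal M}_0(x\to v)$ to ${\cal M}_0(u\to v)$. Keeping the terms that lead to a CP asymmetry,
\begin{align}
{\cal M}(\phi\to i)&=2\sqrt{\hat s}\,\Big[\kappa_i+\frac{i\hat s}{16\pi}\sum_j\kappa_jc_{jjii}\Big],\label{eq:amp}\\
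{\cal M}(j\to i)&=2\hat s\,\Big[c_{jjii}+\frac{i\kappa_i\kappa_j}{16\pi}\Big].
\end{align}
The CP-conjugate amplitudes are obtained by $c\to c^*$. Writing $\Delta$ for the difference between a process and its conjugate, we have
\begin{equation}
\Delta|{\cal M}(j\to i)|^2=\frac{\hat s^2}{\pi}I_{ji},\qquad
\Delta|{\cal M}(\phi\to i)|^2=-\frac{\hat s^2}{\pi}\sum_jI_{ji}.
\label{eq:asym}
\end{equation}
These add up to zero, as CPT and unitarity require. For the same reason the total rate for removing a pair $l_il_i$ has no CP asymmetry. The crossed processes have no absorptive part at this order.

The equilibrium reaction density of each of these processes is
\begin{equation}
\frac{3}{32\pi}\langle|{\cal M}|^2\rangle,\qquad
\langle F\rangle\equiv\int\frac{d^3p_1}{(2\pi)^32p_1}\frac{d^3p_2}{(2\pi)^32p_2}\,e^{-(p_1+p_2)/T}F ,
\end{equation}
with $\langle\hat s\rangle=T^6/2\pi^4$ and $\langle\hat s^2\rangle=12T^8/\pi^4$. Each reaction creates two leptons and is weighted by the fugacity of its initial state. The source of flavour $i$ is thus
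\begin{equation}
\frac{d(n_i-\bar n_i)}{dt}\bigg|_{\rm source}=\frac{9T^8}{4\pi^6}\sum_jI_{ji}\big(e^{2\xi_j/T}-e^{2\xi_\phi/T}\big).
\label{eq:source}
\end{equation}
It vanishes in equilibrium.

As a check, we sum Eq.~(\ref{eq:source}) over two flavours. The result is
\[
\frac{9T^8}{4\pi^6}\,I_{12}\big(e^{2\xi_1/T}-e^{2\xi_2/T}\big),
\]
which is the lepton-number equation of Ref.~\cite{AK}, including its coefficient. This sum vanishes for a flavour-blind plasma, which is why Refs.~\cite{AK,HK} need unequal flavour populations. The individual sources do not vanish, and we keep them separately.

Next we include washout. The process $l_il_i\to\phi^*\phi^*$ has reaction density $3\kappa_i^2T^6/16\pi^5$, and so does $\phi\phi\to\bar l_i\bar l_i$. The process $l_i\phi\to\bar l_i\phi^*$ has $\sum|{\cal M}|^2=12\kappa_i^2|\hat t|$ and reaction density $3\kappa_i^2T^6/8\pi^5$. These values agree with Ref.~\cite{KMSW}. All three processes lower $n_i-\bar n_i$ by two, with a bias $2(\mu_i+\mu_\phi)/T$. They contribute $-\gamma_i(\mu_i+\mu_\phi)$ to $\dot\mu_i$. Only the first two change $n_i+\bar n_i$, and they give the term $\gamma_i/2$ in Eq.~(\ref{eq:pairs}).

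The Higgs asymmetry is fixed by hypercharge neutrality. With the top Yukawa interaction in equilibrium, $\mu_t=-2\mu_{Q_3}=2\mu_\phi/3$. Neutrality then reads $3\mu_\phi=\sum_i\mu_i$.

We define $y_i=\mu_i/T$ and change variables with $dt=-dT/HT$. The rates enter through the constants $\lambda_i=\gamma_i/HT$. Linearizing Eq.~(\ref{eq:source}) and using Eq.~(\ref{eq:eta}), we obtain
\begin{equation}
\frac{dy_i}{dT}=\sum_kW_{ik}\,y_k+\frac{27}{2\pi^6}T^3\sum_jI_{ji}\,\eta_j,\qquad
W_{ik}=\lambda_i\Big(\delta_{ik}+\frac13\Big).
\label{eq:Boltzmann}
\end{equation}
The Hubble rate has cancelled from the source. A slower expansion gives a smaller lag, which acts for a longer time.

Since $W$ is constant, Eq.~(\ref{eq:Boltzmann}) with $y_i(T_R)=0$ can be integrated directly. The final lepton number is $n_L/s=(15/2\pi^2g_*)\sum_iy_i(0)$, and sphalerons later convert it into $n_B=-\frac{28}{79}n_L$ \cite{HT}. For any neutrino spectrum,
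\begin{equation}
\frac{n_B}{s}=\frac{28}{79}\,\frac{405}{4\pi^8g_*}\int_0^{T_R}dT\,T^3\sum_{j,k}G_k(T)\,I_{jk}\,\eta_j(T),
\qquad G_k(T)=\sum_i\big(e^{-WT}\big)_{ik}.
\label{eq:general}
\end{equation}

We evaluate this for the normal ordering with $m_1=0$. Only flavours 2 and 3 take part, and the eigenvalues of $W$ are
\begin{equation}
w_\pm=\frac23(\lambda_2+\lambda_3)\pm\frac13\sqrt{4\lambda_2^2-7\lambda_2\lambda_3+4\lambda_3^2}\,.
\end{equation}
The functions $G_k$ are combinations of $e^{-w_\pm T}$. They are fixed by $G_k(0)=1$, $G_2'(0)=-(4\lambda_2+\lambda_3)/3$ and $G_3'(0)=-(\lambda_2+4\lambda_3)/3$. In particular,
\begin{equation}
G_2-G_3=\frac{\lambda_3-\lambda_2}{w_+-w_-}\big(e^{-w_-T}-e^{-w_+T}\big)\geq0 .
\end{equation}
Also $G_2>0$, because $-G_2'(0)$ lies between $w_-$ and $w_+$.

The sum in Eq.~(\ref{eq:general}) equals $I_{32}(G_2\eta_3-G_3\eta_2)$. Equation~(\ref{eq:eta}) implies $\eta_3\geq\eta_2\geq\eta_0$, so
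\begin{equation}
G_2\eta_3-G_3\eta_2=(G_2-G_3)\eta_2+G_2(\eta_3-\eta_2)\geq(G_2-G_3)\,\eta_0 .
\end{equation}
Within these equations, replacing both lags by $\eta_0$ can only underestimate the asymmetry. With this replacement the final result is
\begin{equation}
\boxed{\;\frac{n_B}{s}=\frac{28}{79}\,\frac{405\,\eta_0}{16\pi^8g_*}\,\kappa_2\kappa_3\im c_{3322}\;T_R^4\,
\frac{\lambda_3-\lambda_2}{w_+-w_-}\big[E(w_-T_R)-E(w_+T_R)\big]\;}
\label{eq:final}
\end{equation}
where
\begin{equation}
E(x)=\frac{24}{x^4}\Big[1-e^{-x}\Big(1+x+\frac{x^2}{2}+\frac{x^3}{6}\Big)\Big],\qquad E(0)=1 .
\end{equation}

For the numerical values we use $m_2=8.66\times10^{-3}$~eV, $m_3=0.050$~eV and $\kappa_i=1.3\,m_i/(174\GeV)^2$. The factor 1.3 accounts for the running of $\kappa_i$ \cite{Antusch}. Then
\begin{gather}
\kappa_2=3.7\times10^{-16}\GeV^{-1},\qquad\kappa_3=2.15\times10^{-15}\GeV^{-1},\nonumber\\
\lambda_3^{-1}=1.04\times10^{13}\GeV,\qquad\lambda_2=0.030\,\lambda_3,\\
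w_-^{-1}=2.8\times10^{14}\GeV,\qquad w_+^{-1}=7.8\times10^{12}\GeV,\qquad
\frac{\lambda_3-\lambda_2}{w_+-w_-}=0.75 .\nonumber
\end{gather}
For $T_R\geq10^{14}\GeV$ the term $E(w_+T_R)$ is negligible. Writing $\im c_{3322}=1/\Lambda^2$, we find
\begin{equation}
\frac{n_B}{s}\simeq2.5\times10^{-12}\,\Big(\frac{T_R}{10^{14}\GeV}\Big)^4\Big(\frac{10^{16}\GeV}{\Lambda}\Big)^2
E\Big(\frac{T_R}{2.8\times10^{14}\GeV}\Big).
\label{eq:number}
\end{equation}
Table~\ref{tab:values} lists the scale $\Lambda$ for which this equals the observed value.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc}
$T_R$ (GeV) & $1\times10^{14}$ & $2\times10^{14}$ & $3\times10^{14}$ & $5\times10^{14}$\\ \hline
$E(w_-T_R)$ & 0.75 & 0.57 & 0.43 & 0.25\\
$\Lambda$ (GeV) & $1.5\times10^{15}$ & $5.1\times10^{15}$ & $1.0\times10^{16}$ & $2.1\times10^{16}$
\end{tabular}
\caption{The four-lepton scale that gives $n_B/s=8.7\times10^{-11}$ in Eq.~(\ref{eq:number}).}
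\label{tab:values}
\end{center}
\end{table}

The effective theory is perturbative throughout the table. At the typical energy $\hat s=\langle\hat s^2\rangle/\langle\hat s\rangle=24T^2$, the largest $s$-wave amplitude is $\kappa_3\sqrt{\hat s}/16\pi\lesssim0.1$, and $\hat s/\Lambda^2\lesssim0.1$.

The four-lepton operator also erases the flavour asymmetry, at second order. The processes $l_2l_2\to l_3l_3$, $\bar l_3\bar l_3\to\bar l_2\bar l_2$ and $l_2\bar l_3\to\bar l_2l_3$ have reaction densities $\frac92$, $\frac92$ and $6$ in units of $|c_{3322}|^2T^8/\pi^5$. Together they give a rate $180|c_{3322}|^2T^5/\pi^5$. For $|c_{3322}|\sim1/\Lambda^2$ this is $0.09H$ in the first column and $10^{-3}H$ in the third, so it can be neglected.

At $T_R=3\times10^{14}\GeV$ one could lower $\Lambda$ to $10\,T_R$ and still have a rate of only $0.14H$. The asymmetry would then be about ten times the observed one. Hence the model accounts for the baryon asymmetry from a thermal initial state, with room to spare.

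\section{Conclusions and Discussions}

We have shown that the SM with the two operators of Eq.~(\ref{eq:model}) meets all three of Sakharov's conditions by itself. The nonequilibrium initial state of Refs.~\cite{AK,HK,HKY} is replaced by the calculable lag of Eq.~(\ref{eq:eta}). The source is of order $\kappa^2c$, rather than $\kappa^4c$ as in Ref.~\cite{AK}. The strong washout implied by the measured neutrino masses is what turns it into a net asymmetry.

Equation~(\ref{eq:final}) is a leading-order result of kinetic theory. The following estimates indicate its accuracy.

\begin{itemize}
\item The rate $\Gamma$ is a published estimate, and the QCD series in Eq.~(\ref{eq:entropy}) converges slowly. The free energy through order $g_3^5$ \cite{BN} roughly halves $\sigma$ and lowers $\eta_0$ to about 0.2. This matters most in the first column of Table~\ref{tab:values}. At $T=2\times10^{14}\GeV$ we already have $\gamma_3/2=2.7\,\Gamma$. There $\eta_3$ is governed by $b$, which depends on neither $\Gamma$ nor $\sigma$, and it remains near 0.5.

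\item The lag needs up to 0.09 Hubble times to build up. Since the source scales as $T^4$, this lowers the result by about a quarter.

\item Quantum statistics, the Higgs lag and deviations from kinetic equilibrium are each expected to give corrections of 10--30\%. The $\tau$ Yukawa rate, $5\times10^{-3}y_\tau^2T$ \cite{GGS}, is only $0.035H$ at $T=\lambda_3^{-1}$. This small ratio also suppresses the effect of the other entries of $c_{ijkl}$.

\item The loop in Eq.~(\ref{eq:amp}) has a real part, which replaces $i\pi$ by $i\pi+L$. If its counterterm vanishes at the scale $\Lambda$, then $L\simeq\ln(\Lambda^2/24T^2)$. The amplitudes acquire a phase $\theta=(\kappa_j/\kappa_i)\im c_{jjii}\,s_{ll}L/16\pi^2$, where $s_{ll}$ is the invariant formed from the two lepton momenta. A drifting phase acts as a chemical potential \cite{CK,PTZ}, and here it shifts $\mu_i+\mu_\phi$ by $\dot\theta/2=-H\theta$. The average of $s_{ll}$ is $24T^2$ for annihilation and $-16T^2$ for scattering, with equal weights. To logarithmic accuracy this replaces $\eta_j$ by $\eta_j-L/6\pi$, a reduction by a quarter to a half. Strictly, $L$ is a matching constant of the underlying theory, and a cancellation would require the particular value $L\approx9$.
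\end{itemize}

Taken together, Eq.~(\ref{eq:number}) could be too large by a factor of about three. This would lower $\Lambda$ by $\sqrt3$, which is within the margin found above for $T_R=3\times10^{14}\GeV$.

Any other departure from equilibrium adds to the lag. Heat released into the coloured sector increases $\sigma$, and so contributes with the same sign. An initial pair excess $\xi_3$, of the kind assumed in Ref.~\cite{AK}, contributes $\int\xi_3\,dt=\xi_3/(\Gamma+\gamma_3/2)$. At $T_R=3\times10^{14}\GeV$, where $G_2=0.25$, Eq.~(\ref{eq:general}) gives for this contribution
\begin{equation}
\frac{n_B}{s}\simeq-9\times10^{-5}\,\frac{\xi_3}{T_R}\,\frac{T_R^2}{\Lambda^2}.
\end{equation}
If $|\xi_3|/T_R$ is of order one, the observed value corresponds to $\Lambda\sim3\times10^{17}\GeV$. A four-lepton operator at the string scale is then sufficient even with the measured neutrino masses.

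Finally, a thermal start has a price. It needs $T_R\gtrsim10^{14}\GeV$, well above the reheating temperatures allowed in Refs.~\cite{HK,HKY}, and a scale $\Lambda$ below the heterotic string scale. We have not shown that the four-lepton operator can be removed as well. The mechanism also requires Majorana neutrinos, one of which is massive but light enough to escape washout. The normal hierarchy provides such a state with $m_2\simeq0.009$~eV.

\end{document}
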